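\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hs}{{\mathcal H}^1}
\newcommand{\leb}{{\mathcal L}^2}
\newcommand{\as}{{\mathcal A}}
\newcommand{\ds}{{\mathcal D}}
\newcommand{\zs}{{\mathcal Z}}
\newcommand{\Eb}{{\mathcal E}^{el}}
\newcommand{\Pw}{{\mathcal P}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{{\bf R}}
\newcommand{\dd}{{\mathsf d}}
\newcommand{\id}{{\rm id}}
\newcommand{\tsub}{\,\widetilde{\subset}\,}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
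\newcommand{\step}[2]{\par\smallskip\noindent{\it Step #1: #2.}}

\title[Finite elements for crack growth without interpenetration]
{Discontinuous finite element approximation of\\ quasistatic crack growth without interpenetration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a discontinuous piecewise affine finite element method converges to the quasistatic crack growth of Dal Maso and Lazzaroni in plane finite elasticity. The stored energy is comparable to $|\xi|^p+(\det\xi)^{-s}$. The discrete deformations, like the continuous ones, preserve orientation and are injective almost everywhere, and no regularity of cracks or deformations is assumed. Convergence holds if $2/p+1/s<1$ and can fail if $2/p+1/s>1$. The main step is the density in energy of piecewise affine maps among injective, orientation preserving $SBV$ deformations.
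\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

The purpose of this paper is to approximate by finite elements the quasistatic growth of brittle cracks in a plane hyperelastic body, under the physical requirements of finite elasticity: the stored energy blows up under extreme compression, orientation is preserved, and matter does not interpenetrate.

We work in the variational theory of Francfort and Marigo \cite{FM}. Existence of evolutions was proved for anti-planar shear by Dal Maso and Toader \cite{DMT} and by Francfort and Larsen \cite{FL}, and for quasiconvex energies of polynomial growth by Dal Maso, Francfort, and Toader \cite{DMFT}. Giacomini and Ponsiglione \cite{GP1,GP2} showed that in dimension two these evolutions can be obtained as limits of a discontinuous finite element scheme; see \cite{DF} for a recent approximation of a different kind. Polynomial growth, however, allows a body to be crushed or turned inside out at finite cost. The non-interpenetration condition of Ciarlet and Ne\v cas \cite{CN} was extended to cracked bodies in \cite{GP3}, and Dal Maso and Lazzaroni \cite{DML} proved the existence of evolutions that satisfy it, for Ogden materials.

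To discretize the model of \cite{DML} one has to know that piecewise affine deformations satisfying the constraints can reach the energy of an arbitrary deformation. The standard density theorems for fracture \cite{CT,CFI2} preserve neither injectivity nor the sign of the Jacobian. The constrained results that we know of concern the linearized contact condition \cite{CCF}, or a rank condition for membranes in space \cite{ARS}. For bodies without cracks, the question of approximating injective maps by piecewise affine ones was raised by Ball and Evans (see \cite{B2}). Approximation of planar homeomorphisms in Sobolev norms is proved in \cite{IKO,HP,P}, and \cite{DP} treats bi-Lipschitz maps, for which the energy converges as well. None of these results applies to a cracked body. Its jump set may be dense, its image need not be open, and the lips of a crack may touch or enclose other fragments.

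Let us describe the setting; the details are in Section \ref{model}. The body $\Om$ lies in a container $\Om^*$ and is glued to its wall along $\partial_D\Om:=\partial\Om\cap\partial\Om^*$. A deformation is admissible if it belongs to $SBV(\Om;\R^2)$, takes values in $\Om^*$, has positive Jacobian and finite energy, and is injective almost everywhere. The energy of a deformation $u$ with crack $\Gamma$ is
$$
\Eb(t)(u)+\hs(\Gamma),\qquad \Eb(t)(u):=\int_\Om W(t,x,u,\nabla u)\,dx .
$$
The density $W$ accounts for the loading, is polyconvex in the gradient, and is comparable to
$$
W_0(\xi):=|\xi|^p+(\det\xi)^{-s}.
$$
A quasistatic evolution is a map $t\to(u(t),\Gamma(t))$ that satisfies irreversibility, static equilibrium and energy balance.

The discretization is that of \cite{GP2}. It has a time step $\delta$, a mesh size $\eps$, and a parameter $a$ that limits the motion of the adaptive vertices. At each time step we minimize the exact energy among the \emph{admissible} deformations that are affine on the triangles of an adaptive triangulation. Nothing is truncated or penalized.

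Our main result (Theorem \ref{mainthm}) holds under the condition
\begin{equation}\label{exponents}
\frac2p+\frac1s<1,
\end{equation}
which corresponds to the hypothesis of Ball's global invertibility theorem \cite{B1}. Take any sequences with $\delta_n\to0$, $a_n\to0$ and $\eps_n/a_n^3\to0$. Then, along a subsequence independent of $t$, the discrete evolutions $(u_n(t),\Gamma_n(t))$ approach a quasistatic evolution $(u(t),\Gamma(t))$ in the following sense:
\begin{itemize}
\item[(a)] for every $t$, $u(t)$ is an accumulation point of $u_n(t)$, and every accumulation point is in equilibrium with the crack $\Gamma(t)$;
\item[(b)] for every $t$, $\Eb(t)(u_n(t))\to\Eb(t)(u(t))$ and $\hs(\Gamma_n(t))\to\hs(\Gamma(t))$.
\end{itemize}
The coupling of the parameters is explicit, whereas in \cite{GP2} they are selected by a diagonal argument. Behind this result is a density theorem (Theorem \ref{density}): every admissible deformation is a limit of admissible piecewise affine ones, with convergence of both the elastic and the surface energy. The threshold in \eqref{exponents} cannot be moved. If $2/p+1/s>1$, the scheme can fail already at the initial time (Theorem \ref{gap}). We do not decide the case of equality.

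The main difficulty is to remove infinitely many small cracks at a small cost in energy. We do this in two stages. First we show that, outside a family of convex holes of small total diameter, the deformation agrees with the inverse of a Sobolev homeomorphism (Theorem \ref{structure}). Its Jacobian is not controlled in the holes. Then we truncate at an energy level $m$ (Theorem \ref{embedding}). Defects larger than $1/m$ are cut out, which costs little surface energy. Smaller defects occupy an area of order $1/m$, so we can afford to repair them with a map whose energy density is $O(m)$, but no larger. We obtain this bound by making the inverse Lipschitz, redrawing a mesh on a fine lattice in the deformed configuration, and filling the resulting polygons by Lemma \ref{filling}.

Several tools come from earlier work. Truncation by maximal functions goes back to \cite{AF}. Covering a small planar crack by small convex sets is in the spirit of Cartan's lemma and of \cite{CFI1}, and differentiating an inverse by duality is in the spirit of \cite{HMC}. Replacement by $q$-harmonic maps comes from \cite{IKO}. The transfer of jump is due to \cite{FL}; we use its discrete form from \cite{GP1,GP2} and the stretching of the lips from \cite{DML}. The passage to the limit in time follows \cite{DMFT,FMi,GP2}, and the counterexample adapts the pinching mechanism of \cite{AKM}.

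Section \ref{prel} collects the notation and the results that we quote, and Section \ref{model} presents the model. Sections \ref{secstructure} and \ref{secembedding} contain the two stages just described. In Section \ref{fem} we define the finite element space and prove the transfer of jump and the density theorem. The discrete evolution is constructed in Section \ref{discrete}, and its convergence is proved in Section \ref{approx}. Section \ref{weak} deals with the case $2/p+1/s>1$.

\section{Notation and preliminaries}\label{prel}

Throughout the paper $p>2$ and $s>0$. Except in Section \ref{weak}, we assume \eqref{exponents}.

\head{Basic notation.}
\begin{itemize}
\item[-] $B(x,r)$ is an open disc, $|A|=\leb(A)$ is the area of $A$, and $A\tsub A'$ means $\hs(A\setminus A')=0$.
\item[-] A \emph{disc set of size at most $\sigma$} is a finite union of open discs whose radii add up to at most $\sigma$. By merging discs that touch, it can be enlarged to one of the same size whose discs have disjoint closures.
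\item[-] $c$ and $C$ are positive constants that may change from line to line. In Sections \ref{secstructure} and \ref{secembedding} they depend only on $p$ and $s$.
\item[-] An \emph{embedding} is a homeomorphism onto its image.
\end{itemize}
We set $W_0(\xi):=+\infty$ if $\det\xi\le0$, and $q:=p(s+1)/(p+s)$. Condition \eqref{exponents} says that $q>2$. Since $W_0\ge c$ and $q/p+(q-1)/s=1$, for $\det\xi>0$ we have
\begin{equation}\label{algebra}
|\xi^{-1}|\det\xi=|\xi|,\qquad |\xi^{-1}|^q\det\xi\le W_0(\xi),\qquad \frac{|\xi|^2}{\det\xi}\le CW_0(\xi).
\end{equation}

\head{Injective $SBV$ maps.}
We refer to \cite{AFP} for the space $SBV$, the jump set $S(u)$ and the approximate gradient $\nabla u$. For a bounded open set $U\subseteq\R^2$, let $\ds(U)$ be the set of bounded maps $u\in SBV(U;\R^2)$ that are injective on a set of full measure and satisfy $\hs(S(u))<\infty$ and $W_0(\nabla u)\in L^1(U)$. We always restrict such a map to a Borel set of full measure on which it is injective and approximately differentiable, with positive Jacobian. The area formula then gives $|u(G)|=\int_G\det\nabla u\,dx$ for Borel sets $G$. In particular, preimages of null sets are null. We put
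$$
\dd_G(u,v):=\int_G\big(|u-v|+|\nabla u-\nabla v|+|W_0(\nabla u)-W_0(\nabla v)|\big)\,dx .
$$

The Poincar\'e inequality in $SBV$ \cite[Theorem 4.14 and Remark 4.15]{AFP} has the following consequence.

\begin{lemma}\label{poincare}
There is $\kappa_*>0$ with this property. If $B$ is a disc of radius $r$, $z\in SBV(B;\R^2)$ and $\hs(S(z))\le\kappa_*r$, then for some constant $z_B$ we have $|z-z_B|\le Cr^{-1}\int_B|\nabla z|\,dx$ outside a subset of $B$ of area at most $|B|/100$.
\end{lemma}

The next statement combines Ambrosio's compactness theorem \cite[Theorems 4.7 and 4.8]{AFP}, the weak continuity of the Jacobian in $SBV$ \cite{A}, and the stability of non-interpenetration \cite{GP3}.

\begin{theorem}\label{compact}
Let $u_n\in SBV(U;\R^k)$, with $\|u_n\|_\infty+\|\nabla u_n\|_p+\hs(S(u_n))$ bounded. Then a subsequence converges in $L^1$ to some $u\in SBV(U;\R^k)$, the gradients converge weakly in $L^p$, and $\hs(S(u))\le\liminf_n\hs(S(u_n))$. If moreover $u_n\in\ds(U)$ and $\int_UW_0(\nabla u_n)\,dx$ is bounded, then the Jacobians converge weakly in $L^{p/2}$ and $u\in\ds(U)$.
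\end{theorem}

\head{Planar homeomorphisms.}
We use three known results.

\begin{theorem}[Kovalev \cite{K}]\label{kovalev}
An $L$-Lipschitz embedding of the unit circle in $\R^2$ extends to a $CL$-Lipschitz homeomorphism of $\R^2$, where $C$ is an absolute constant.
\end{theorem}

\begin{theorem}[Alessandrini and Sigalotti \cite{AS}, in the form of {\cite[Section 2]{IKO}}]\label{rkc}
Let $H$ be a bounded Jordan domain. Let $\Phi\in W^{1,q}(H;\R^2)\cap C(\overline H;\R^2)$ map $\partial H$ homeomorphically onto the boundary of a bounded convex domain $V$. Then the map whose coordinates minimize $\int_H|\nabla\cdot|^q$ in $\Phi+W^{1,q}_0$ is a homeomorphism of $\overline H$ onto $\overline V$, equal to $\Phi$ on $\partial H$.
\end{theorem}

\begin{theorem}[Daneri and Pratelli {\cite[Theorems 1.1 and 1.2]{DP}}]\label{dp}
An orientation preserving $L$-bi-Lipschitz map on a bounded open set $G\subseteq\R^2$ is a limit, uniformly and in $W^{1,p}$, of $CL^4$-bi-Lipschitz maps that have the same image and boundary values and are affine on locally finite triangulations of $G$. If $G$ is polygonal and the boundary values are piecewise affine, the triangulations can be taken finite, with $C$ depending on $G$.
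\end{theorem}

\head{Graded triangulations.}
Let $A\subseteq\R^2$ be open, and let $r:A\to\,]0,\infty[$ be bounded and $1$-Lipschitz, with $r\le\dist(\cdot,\R^2\setminus A)$. Triangulating a Whitney family of dyadic squares, we obtain a locally finite triangulation of $A$ whose angles are at least $c$ and such that $c\,r(x)\le\diam T\le r(x)/100$ for $x\in T$. We call it \emph{graded by $r$}. It can be chosen so that these properties persist when each vertex $x$ is moved within $B(x,c_0r(x))$, where $c_0$ is a small absolute constant. To choose the displacements we use the following lemma.

\begin{lemma}\label{selection}
Consider a countable graph of degree at most $k$. Assign a disc $B_x$ to each vertex $x$, and to each edge $xx'$ a set of forbidden pairs in $B_x\times B_{x'}$ of relative measure less than $(2k)^{-2}$. Then a point can be chosen in each disc so that no forbidden pair occurs.
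\end{lemma}

\begin{proof}
Discard from $B_x$ the points that, for some edge $xx'$, forbid at least a fraction $1/(2k)$ of $B_{x'}$. By Chebyshev's inequality, less than half of $B_x$ is discarded. Now choose the points one at a time among those that remain. The earlier choices exclude less than half of $B_x$.
\end{proof}

\section{The quasistatic crack growth of Dal Maso-Lazzaroni}\label{model}

We state the model of \cite{DML} in dimension two, for a body with unit toughness and no preexisting crack. As in \cite{FMi,DML}, the boundary condition is made independent of time by a change of variables in the deformed configuration.

\head{Admissible cracks and deformations.}
Let $\Om\subseteq\Om^*$ be bounded open polygonal sets with Lipschitz boundary. Put $\partial_D\Om:=\partial\Om\cap\partial\Om^*$ and $\partial_N\Om:=\partial\Om\setminus\partial_D\Om$. Either part may be empty. A crack is a rectifiable subset of $\Om\cup\partial_D\Om$ of finite length. The set of admissible deformations is
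$$
\as:=\{u\in\ds(\Om):u(x)\in\Om^*\text{ for a.e. }x\in\Om\}.
$$
Fix a disc $B_0\supset\supset\Om^*$ and let $\Om':=B_0\setminus\overline{\Om^*\setminus\Om}$. We extend deformations to $\Om'$ by the identity, and scalar functions by zero. Jump sets always refer to these extensions. Thus $\as\subseteq\ds(\Om')$, and $S(u)$ includes the part of $\partial_D\Om$ where the trace of $u$ differs from the identity.

\head{The elastic energy.}
The density $W(t,x,y,\xi)$ is defined for $t\in[0,1]$, $x\in\Omb$, $y\in\overline{\Om^*}$ and $\det\xi>0$. We assume that $W$ and $\partial_tW$ are continuous, and that:
\begin{itemize}
\item[(W1)] $W(t,x,y,\xi)=\widetilde W(t,x,y,\xi,\det\xi)$, where $\widetilde W$ takes values in $[0,+\infty]$, is lower semicontinuous, and is convex in its last two arguments;
\item[(W2)] $cW_0(\xi)\le W(t,x,y,\xi)\le CW_0(\xi)$;
\item[(W3)] $|\partial_tW|\le CW_0(\xi)$ and $|\partial_tW(t,x,y,\xi)-\partial_tW(t',x,y,\xi)|\le\varpi(|t-t'|)W_0(\xi)$ for a modulus of continuity $\varpi$.
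\end{itemize}
The basic example is $W=\widehat W(\nabla\psi(t,y)\xi)$. Here $\psi(t)$ is a smooth family of orientation preserving diffeomorphisms of $\R^2$ that describes the motion of the wall, $\psi(t)\circ u$ is the physical deformation, and $\widehat W$ is an Ogden energy
$$
\widehat W(\xi)=\sum_i\alpha_i\,{\rm tr}(\xi^T\xi)^{p_i/2}+\beta(\det\xi)^b+\beta'(\det\xi)^{-s},
$$
with positive coefficients, $1<p_i\le p_1=p$ and $1\le b\le p/2$. A smooth potential of body forces can be added, after shifting it by a constant.

We define $\Eb(t)$ as in the Introduction, and the power of the loads by
$$
\Pw(t)(u):=\int_\Om\partial_tW(t,x,u,\nabla u)\,dx .
$$
By (W2), $\Eb(t)$ is continuous for $\dd_\Om$. By Theorem \ref{compact} and Ioffe's theorem \cite[Theorem 5.8]{AFP}, a sequence in $\as$ with bounded elastic energy and bounded length of the jump set has accumulation points in $L^1$, all of them in $\as$, and every $\Eb(t)$ is lower semicontinuous along it.

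\head{Quasistatic evolutions.}
A \emph{quasistatic evolution} assigns to each $t\in[0,1]$ a crack $\Gamma(t)$ and a deformation $u(t)\in\as$ with $S(u(t))\tsub\Gamma(t)$. Setting $E(t):=\Eb(t)(u(t))+\hs(\Gamma(t))$, we require:
\begin{itemize}
\item[(a)] \emph{initial minimality}: $E(0)\le\Eb(0)(v)+\hs(S(v))$ for all $v\in\as$;
\item[(b)] \emph{irreversibility}: $\Gamma(t')\tsub\Gamma(t)$ for $t'\le t$;
\item[(c)] \emph{static equilibrium}: for all $t$ and all $v\in\as$,
\begin{equation}\label{equilibrium}
\Eb(t)(u(t))\le\Eb(t)(v)+\hs(S(v)\setminus\Gamma(t));
\end{equation}
\item[(d)] \emph{energy balance}: $E$ is absolutely continuous, and $\dot E(t)=\Pw(t)(u(t))$ for a.e. $t$.
\end{itemize}

\section{The structure of injective deformations}\label{secstructure}

This section shows that a map in $\ds(U)$ becomes a homeomorphism after it is changed on a small family of holes.

\begin{theorem}\label{structure}
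Let $u\in\ds(U)$, let $K\subseteq U$ be compact, let $\eta>0$, and set $\sigma:=\hs(S(u))+\eta$. There exist bounded open sets $X\subseteq U$, $Y$, $O$, and a homeomorphism $f:Y\to X$ of class $W^{1,q}$, such that:
\begin{itemize}
\item[(a)] $K\setminus X$ is contained in a disc set of size at most $C\sigma$;
\item[(b)] the components $V$ of $O$, called \emph{holes}, satisfy $\sum_V\diam V\le C\sigma$, and $O$ lies in the $\eta$-neighborhood of $S(u)$;
\item[(c)] $f^{-1}=u$ a.e. in $X\setminus O$, and $f^{-1}$ maps null subsets of $X\setminus O$ to null sets.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\kappa:=\min\{\kappa_*/4,1/100\}$, and fix $r_0<\min\{\eta,\dist(K,\partial U)\}/100$.

\step{1}{the holes}
Cover $S(u)$ by countably many discs $B(x_k,r_k)$ with $x_k\in S(u)$ and $\sum_kr_k\le\sigma$. Let $\mu_0:=\hs\res S(u)+\sum_kr_k\delta_{x_k}$. The compact set
$$
R:=\{x:\mu_0(\overline B(x,40r_0))\ge\kappa^2r_0\}\cup\bigcup_{r_k\ge\kappa^2r_0}\overline B(x_k,r_k+40r_0)
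$$
is contained in a disc set of size at most $C\sigma$, by Vitali's lemma. Let $X_0:=\{\dist(\cdot,K)<r_0\}\setminus R$, and let $X_i$ be the open $ir_0$-neighborhood of $X_0$. Put $\mu:=\mu_0\res X_{20}$, and let $O_0$ be the union of the discs $B(x_k,r_k)$ with $x_k\in X_{20}$. By the definition of $R$,
\begin{equation}\label{lowdensity}
S(u)\cap X_{19}\subseteq O_0,\qquad \mu(B(x,10r_0))\le\kappa^2r_0\quad\text{for all }x\in\R^2 .
\end{equation}

Let $\mathcal O$ be the family of open sets all of whose components $V$ satisfy
$$
\diam V\le\mu(V)/\kappa\qquad\text{and}\qquad\diam V\le\kappa r_0 .
$$
By \eqref{lowdensity}, the first inequality implies the second for every set of diameter less than $10r_0$.

Let $O_1$ be the union of the discs $B$ of radius $r\le10r_0$ such that $\mu(B)>4\kappa r$. These discs have $r\le\kappa r_0/4$. Two points in a component of $O_1$ are joined by a chain of such discs in which only consecutive discs meet. The union of a chain of this kind satisfies the first inequality, because no point lies in more than two of its discs. It satisfies the second as well, since otherwise a subchain would have diameter in $]\kappa r_0,2\kappa r_0]$. Hence $O_1\in\mathcal O$.

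The union of a totally ordered subfamily of $\mathcal O$ belongs to $\mathcal O$, because each path in the union lies in one of the members. So there is a maximal $O\in\mathcal O$ containing $O_1$. It satisfies (b).

We claim that the holes are convex and have pairwise disjoint closures. Let $V$ and $V'$ be holes, possibly equal, whose closures meet, and let $V''$ be the convex hull of $V\cup V'$. The component of $O\cup V''$ that contains $V''$ has diameter at most $4\kappa r_0$. Its diameter is also at most the sum of the diameters of the holes it contains. Therefore $O\cup V''\in\mathcal O$, and maximality gives $V=V'=V''$.

Set $F:=\R^2\setminus O$. Then
\begin{equation}\label{cartan}
\mu(B(x,r))\le4\kappa r\qquad\text{for }x\in F,\ r\le10r_0 .
\end{equation}

\step{2}{a degenerate distance}
Let $d(x,x')$ be the infimum of the length spent outside $O_0$ by a polygonal path from $x$ to $x'$. The function $d(x,\cdot)$ is $1$-Lipschitz and locally constant in $O_0$. Moreover
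\begin{equation}\label{dlower}
d(x,x')\ge\tfrac12\min\{|x-x'|,r_0\}\qquad\text{for }x\in F,\ x'\in\R^2 .
\end{equation}
Indeed, let $r$ be the minimum on the right. For each disc $B(x_k,r_k)$ of $O_0$ we have $B(x_k,2r_k)\subseteq O_1$, so $|x-x_k|\ge2r_k$. If the disc meets $B(x,r)$, it follows that $x_k\in B(x,2r)$. By \eqref{cartan}, the radii $\varrho<r$ for which $\partial B(x,\varrho)$ meets $O_0$ have measure at most $16\kappa r$. This proves \eqref{dlower}.

Call a function \emph{adapted} if it is Lipschitz, has compact support in $X_{19}$, and is locally constant in $O_0$. If $\phi_0\ge0$ is Lipschitz and supported in $X_{10}$, then \eqref{dlower} shows that for large $L$ the function $\sup_{z\in F}(\phi_0(z)-Ld(z,\cdot))^+$ is adapted and equals $\phi_0$ on $F$. Taking differences, we find a map with adapted components that equals the identity on $F\cap X_3$.

\step{3}{a continuous representative}
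By \eqref{cartan}, Lemma \ref{poincare} applies to $u$ in $B(x,r)$ for $x\in F\cap X_{10}$ and $r\le2r_0$. Since $p>2$, comparison on discs of dyadic radii shows that $u_{B(x,r)}$ has a limit $\tilde u(x)$ as $r\to0$. In the same way, for $x,x'\in F\cap X_{10}$ with $r:=|x-x'|\le r_0$,
\begin{equation}\label{morrey}
|\tilde u(x)-\tilde u(x')|\le Cr^{1-2/p}\|\nabla u\|_{L^p(B(x,2r))}.
\end{equation}
So $\tilde u$ is continuous on $F\cap X_{10}$, and $\tilde u=u$ a.e. there. Summing the squares of \eqref{morrey} over small Whitney squares of an open set $G$ gives
$$
|\tilde u(F\cap X_{10}\cap G)|\le C|G|^{1-2/p}\|\nabla u\|_p^2 .
$$
Hence $\tilde u$ maps null sets to null sets.

\step{4}{transport of adapted functions}
Let $\phi$ be adapted. Define $b(u(x)):=\nabla u(x)^{-T}\nabla\phi(x)$, and $b:=0$ outside the image of $u$. By \eqref{algebra}, $b\in L^q(\R^2;\R^2)$, and $b$ has bounded support. For $\chi\in C_c^\infty(\R^2)$ the area formula gives
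$$
\int_{\R^2}b\times\nabla\chi\,dy=\int_U\nabla\phi\times\nabla(\chi\circ u)\,dx .
$$
The right side vanishes. Indeed, if $\phi_k$ are mollifications of $\phi$, then $\int_U\nabla\phi_k\times dD(\chi\circ u)=0$, and $\nabla\phi_k\to0$ boundedly at every point of $S(u)$, by \eqref{lowdensity}. Therefore $b=\nabla\Phi$ for a compactly supported $\Phi\in W^{1,q}(\R^2)$. Since $q>2$, $\Phi$ is continuous.

Let $\Phi_k$ be mollifications of $\Phi$. Then $\Phi_k\circ u\to\Phi\circ u$ uniformly, and
$$
\int_U|\nabla(\Phi_k\circ u)-\nabla\phi|\,dx\le\Big(\int_U\frac{|\nabla u|^2}{\det\nabla u}\,dx\Big)^{1/2}\|\nabla\Phi_k-b\|_2\to0 .
$$
It follows that $\Phi\circ u-\phi$ belongs to $SBV(U)$, has zero approximate gradient, and jumps only on $S(u)$.

By Lemma \ref{poincare} and \eqref{lowdensity}, for each $x\in X_{10}$ this function equals a constant $\gamma(x)$ on at least $99/100$ of $B(x,r_0)$. Clearly $\gamma$ is locally constant. If also $x\in F$, then \eqref{cartan} shows that the same constant is taken on $99/100$ of $B(x,r)$ for every $r\le r_0$. Letting $r\to0$ we get
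\begin{equation}\label{leftinverse}
\Phi(\tilde u(x))=\phi(x)+\gamma(x)\qquad\text{for all }x\in F\cap X_{10}.
\end{equation}

\step{5}{$\tilde u$ is injective}
Let $x\ne x'$ belong to $F\cap X_{10}$. For small $\varrho$ the function $\phi:=(\varrho-d(x,\cdot))^+$ is adapted and vanishes outside $B(x,2\varrho)$. By Sobolev's inequality and \eqref{algebra},
$$
\|\Phi\|_2\le C\|b\|_1\le C\int_{B(x,2\varrho)}|\nabla u|\,dx=o(\varrho).
$$
For $z\in\{x,x'\}$ we have $\Phi\circ u=\gamma(z)$ on at least half of $B(z,r_0)$. Since $\det\nabla u>0$ a.e., the area of the image of this set is bounded below independently of $\varrho$. Hence $\gamma(z)=o(\varrho)$. By \eqref{leftinverse}, $\Phi(\tilde u(x))-\Phi(\tilde u(x'))=\varrho+o(\varrho)$, so $\tilde u(x)\ne\tilde u(x')$.

\step{6}{filling the holes}
By compactness there is $\beta>0$ such that $|\tilde u(x)-\tilde u(x')|\ge\beta$ whenever $x,x'\in F\cap\overline X_9$ and $|x-x'|\ge r_0/2$. If a hole $V$ meets $X_0$, then $\tilde u(\partial V)$ is a Jordan curve. Let $H_V$ be its interior, and call $V$ \emph{regular} if $\diam H_V<\beta$. By (b) and uniform continuity, only finitely many of these holes are not regular. Let $X$ be $X_0$ minus their closures. Then (a) holds.

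If $V$ is regular, then $H_V$ does not meet $\tilde u(F\cap X_3)$. To see this, let $x\in F\cap X_3\setminus\partial V$. As $V$ is convex, some segment of length $r_0$ starts at $x$ and misses $\overline V$. Replace its chords through other holes by arcs of their boundaries, and stop at the boundary of the last hole if the segment ends inside one. We obtain a path in $F\cap X_9\setminus\overline V$ that joins $x$ to a point at distance at least $r_0/2$. Its image misses $\partial H_V$ and has diameter at least $\beta$, so it cannot start in $H_V$. In particular, the sets $H_V$ of the regular holes are pairwise disjoint.

Apply Step 4 to the components of the map found in Step 2, and let $\Phi$ and $\gamma$ be the resulting vector valued functions. For a regular hole $V$, $\gamma$ has a constant value $\gamma_V$ on $\overline V$, and $\Phi-\gamma_V=\tilde u^{-1}$ on $\partial H_V$ by \eqref{leftinverse}. Let $f_V:\overline H_V\to\overline V$ be the homeomorphism given by Theorem \ref{rkc} for $\Phi-\gamma_V$.

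Extend $\tilde u$ to the regular holes by $f_V^{-1}$. The extension is injective on $X$. It is continuous, because $\diam H_V\to0$ along any sequence of distinct holes. By invariance of domain it is a homeomorphism of $X$ onto an open set $Y$. Let $f$ be its inverse. In $Y$,
$$
f=\Phi-\gamma\circ f+\sum_{V\text{ regular}}(f_V-\Phi+\gamma_V)1_{H_V}.
$$
The term $\gamma\circ f$ is locally constant. The series converges in $W^{1,q}(\R^2;\R^2)$, since its terms belong to $W^{1,q}_0(H_V;\R^2)$ and $\|\nabla f_V\|_{L^q(H_V)}\le C\|\nabla\Phi\|_{L^q(H_V)}$. Thus $f\in W^{1,q}(Y;\R^2)$. Finally, (c) follows from Step 3.
\end{proof}

\section{Approximation by smooth embeddings}\label{secembedding}

The following result is the core of the paper.

\begin{theorem}\label{embedding}
Let $u\in\ds(U)$, let $K\subseteq U$ be compact, let $\eta>0$, and set $\sigma:=\hs(S(u))+\eta$. There exist a disc set $J$ of size at most $C\sigma$ and a smooth embedding $w$ of a neighborhood of $K\setminus J$, with $\det\nabla w>0$, such that:
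\begin{itemize}
\item[(a)] $\dd_{K\setminus J}(w,u)\le C\sigma$;
\item[(b)] for $x\in K\setminus J$, the distance from $w(x)$ to the essential range of $u$ on $U\cap B(x,\eta)$ is less than $\eta$;
\item[(c)] $w=\id$ near every $x\in K\setminus J$ such that $B(x,4\eta)\subseteq U$ and $u=\id$ a.e. in $B(x,4\eta)$.
\end{itemize}
\end{theorem}

The proof needs two lemmas. In the first one, the \emph{lattice of step $\theta$} is the graph formed by the sides of the squares of $\theta\Z^2$.

\begin{lemma}\label{filling}
Let $D$ be a closed Jordan domain whose boundary has length $L$ and lies in the lattice of step $\theta$. There is a bi-Lipschitz homeomorphism $w:\overline B(0,1)\to D$ such that
$$
|\nabla w|\le CL,\qquad\det\nabla w\ge cL\theta\qquad\text{a.e.},
$$
and whose speed along the unit circle lies between $cL$ and $CL$.
\end{lemma}

\begin{proof}
We may assume that $\theta=1$ and $L=2n+2$.

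Suppose that $D$ is not a unit square. Then $D$ contains a lattice rectangle with three sides on $\partial D$, whose fourth side is a crosscut of $D$, and whose width perpendicular to that side is $1$. Indeed, the horizontal lattice lines cut $D$ into rows. The interfaces between rows are disjoint crosscuts, so the adjacency graph of the rows is a tree. Take a leaf. If it is attached along a whole side, it is the required rectangle. Otherwise, and also when there is only one row, one of its end squares will do.

Removing this rectangle leaves a Jordan domain whose perimeter is smaller by $2$. So we get domains $D_1\subseteq\dots\subseteq D_n=D$, where $D_k$ has perimeter $2k+2$ and $D_1$ is a unit square.

Let $\epsilon_k:=k/(4n)$. To each lattice point $z\in\partial D_k$ associate $z^k:=z+\epsilon_k\nu$. Here $\nu$ is the outer unit normal of $D_k$ at $z$, or the sum of the two normals if $z$ is a corner. To a unit edge $[z,z']$ of $\partial D_k$ associate the \emph{offset edge} $[z^k,z'^k]$. It has the same direction, its length lies in $[1/2,3/2]$, and its line is moved outward by $\epsilon_k$.

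We connect the offset curves of $D_k$ and $D_{k+1}$ by a cycle of triangles. Each unit edge of $\partial D_k$ corresponds to a unit edge of $\partial D_{k+1}$, which is either the edge itself or its translate by the outer normal. The two offset edges span a trapezoid of height at least $1/(4n)$, which we cut along a diagonal. Two edges of $\partial D_{k+1}$ remain. Each has an endpoint $z$ on the crosscut, and we join its offset edge to $z^k$. That offset edge lies at distance $\epsilon_{k+1}$ outside the line of the original edge, while $z^k$ lies at most $\epsilon_k$ outside it. So this triangle also has height at least $1/(4n)$. All the triangles are positively oriented and have diameter at most $C$ and area at least $c/n$.

Next we realize the same complex in $\overline B(0,n)$. Put $2k+2$ equally spaced points on the circle of radius $k$. Rotate the circles, one after another, so that one connecting edge in each layer is radial. Counted from that edge, any connecting edge joins points of indices $i$ and $i'$ with $|i-i'|\le C$, so it spans an angle at most $C/k$. In the coordinates $(\varrho,k\vartheta)$, where $(\varrho,\vartheta)$ are polar coordinates, the $k$-th layer is therefore tiled by straight triangles of height $1$, base comparable to $1$ and diameter at most $C$. Map them affinely onto the triangles above, and map the unit disc onto the offset square of $D_1$ by coning.

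The resulting map has gradient at most $C$ and Jacobian at least $c/n$. It sends the outer circle homeomorphically, with speed comparable to $1$, onto the boundary of $D^+:=D+[-\frac14,\frac14]^2$. It is open in the interior and has degree one, so it is a homeomorphism onto $D^+$.

Finally, the region between the inner and the outer offset of $\partial D$ at distance $1/4$ is a cycle of trapezoids. Compressing each of them onto its part inside $D$ gives a piecewise affine homeomorphism $D^+\to D$ whose gradient and inverse gradient are bounded by $C$. We compose with it and rescale the disc.
\end{proof}

\begin{lemma}\label{truncation}
Let $f:Y\to X$ be a homeomorphism of class $W^{1,q}$ between bounded open sets, and let $Y'\subset\subset Y$ be open. Let $A$ be the set of points of $Y$ where the maximal function of $1_Y|\nabla f|^q$ exceeds $\Lambda^q$. Then $|A|=o(\Lambda^{-q})$ as $\Lambda\to\infty$. For large $\Lambda$ there is a homeomorphism $g:Y\to X$ such that $g=f$ outside $A$, $|g^{-1}-f^{-1}|\le|A|^{1/2}$, and $g$ is locally $C\Lambda$-Lipschitz in $Y'$.
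\end{lemma}

\begin{proof}
The weak type inequality gives $|A|\le C\Lambda^{-q}\int_{\{|\nabla f|>\Lambda/2\}}|\nabla f|^q\,dy=o(\Lambda^{-q})$.

Take a triangulation of $A$ graded by $r:=\dist(\cdot,\R^2\setminus A)$, and note that $r\le|A|^{1/2}$. By Fubini's theorem and Lemma \ref{selection}, we can move the vertices so that every edge $e$ satisfies
$$
\hs(f(e))\le \frac{C}{r(y)}\int_{B(y,r(y))}|\nabla f|\,dy',
$$
where $y$ is one of its original endpoints. For large $\Lambda$ and for edges near $Y'$, the point of $\R^2\setminus A$ closest to $y$ belongs to $Y$. The right side is then at most $C\Lambda r(y)$.

On each edge $e$ let $g$ be the constant speed parametrization of $f(e)$, with the same endpoints as $f$. The triangles are uniformly bi-Lipschitz equivalent to discs. So Theorem \ref{kovalev} extends $g$ to a homeomorphism $T\to f(T)$ on each triangle $T$, and this extension is $C\Lambda$-Lipschitz if $T$ meets $Y'$. Put $g:=f$ outside $A$.

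The map $f^{-1}\circ g$ preserves every triangle and moves $y\in A$ by at most $r(y)$. Hence it is a homeomorphism of $Y$, and the bound on the inverses holds. If $y_0\in Y'\setminus A$ and $y$ is close to $y_0$, then $g(y)=f(y')$ with $|y'-y_0|\le2|y-y_0|$. Morrey's inequality gives $|g(y)-g(y_0)|\le C\Lambda|y-y_0|$. Thus the pointwise Lipschitz constant of $g$ is at most $C\Lambda$ at every point of $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Let $X$, $O$ and $f$ be given by Theorem \ref{structure}, and let $J_1$ be the disc set in part (a) of that theorem. Choose open sets with $K\setminus J_1\subseteq X'\subset\subset X''\subset\subset X$. For a large number $m$ put
$$
\lambda:=m^{1/p},\qquad j:=m^{-1/s},\qquad\Lambda:=\lambda/j,\qquad\text{so that}\quad\Lambda^q=m/j .
$$
Let $A$ and $g$ be given by Lemma \ref{truncation} with $Y':=f^{-1}(X'')$. Then $|A|=o(j/m)$. For large $m$, the set $g^{-1}(X')$ stays in a fixed compact subset of $Y'$.

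\step{1}{the defects}
Let $Z:=\{W_0(\nabla u)>m\}\cup\{u\in A\}$. Where $W_0(\nabla u)\le m$ we have $\det\nabla u\ge j$. Hence $|Z|\le|\{W_0(\nabla u)>m\}|+|A|/j=o(1/m)$. It follows that the measure
$$
\omega:=1_Z\leb+\lambda^{-1}|\nabla u|1_{\{|\nabla u|>\lambda\}}\leb+j^{-1}g_\#(\leb\res A)
$$
has total mass $o(1/m)$.

By Theorem \ref{structure}(c), $\nabla f(u(x))=\nabla u(x)^{-1}$ for a.e. $x\in X\setminus O$, and $\int_{f^{-1}(G)}|\nabla f|\,dy=\int_G|\nabla u|\,dx$ for Borel sets $G\subseteq X\setminus O$. We split $g^{-1}(G)$ into its parts inside and outside $A$, and we note that $g(u(x))=x$ for a.e. $x\in X\setminus(O\cup Z)$. For Borel sets $G\subseteq X'\setminus O$ this gives
\begin{equation}\label{lengtharea}
\int_{g^{-1}(G)}|\nabla g|\,dy\le C\lambda\big(|G|+\omega(G)\big),\qquad|g^{-1}(G)|\ge j\,|G\setminus Z| .
\end{equation}

Choose a point $x_V$ in each hole, and let $\nu:=\sum_V(\diam V)\delta_{x_V}$. Let $\kappa$ be a small constant, to be fixed below. Call a disc $B$ of radius $\varrho$ \emph{bad} if $\omega(B)>\kappa\varrho^2$ or $\nu(B)>\kappa\varrho$. Call it \emph{large} if $\varrho\ge1/m$, and \emph{small} otherwise. A bad disc satisfies
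$$
\kappa\min\{\varrho,m\varrho^2\}\le(m\omega+\nu)(B),
$$
and for large $m$ the total mass of $m\omega+\nu$ is at most $C\sigma$. Vitali's lemma has two consequences:
\begin{itemize}
\item[-] the set $J_1$ and the fivefold enlargements of the large bad discs lie in a disc set $J$ of size at most $C\sigma$;
\item[-] the union $\Sigma$ of the twofold enlargements of the small bad discs has area at most $C\sigma/m$.
\end{itemize}
Let $N_i$ be the open $(i/m)$-neighborhood of $K\setminus J$. For large $m$ we have $N_{10}\subseteq X'$. For $0<h<1/m$ set
$$
r(x):=\max\Big\{h,\ \sup\{2\varrho-|x-z|:B(z,\varrho)\text{ is small and bad}\}\Big\}.
$$
This function is $1$-Lipschitz, is at most $2/m$, and equals $h$ outside $\Sigma$.

If $x\in N_4$, no disc $B(x,\varrho)$ with $\varrho\ge r(x)$ is bad. In particular, a hole $V$ that meets $B(x,r(x))$ has $\diam V<r(x)$, since otherwise $B(x,2\diam V)$ would be bad. Consequently, for $x\in N_4$,
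\begin{equation}\label{goodscale}
\omega(B(x,r(x)))\le\kappa r(x)^2,\qquad\sum_{V\cap B(x,r(x))\ne\emptyset}\diam V\le2\kappa r(x).
\end{equation}

\step{2}{a mesh that avoids the holes}
Take a triangulation of $\R^2$ graded by $r$. Cut the corners off every triangle along the segments joining the points that trisect its sides, and merge the corners around each vertex. We obtain polygonal \emph{cells}, uniformly bi-Lipschitz equivalent to discs, whose edges form a graph of degree three. The length $r_e$ of an edge $e$ is comparable to the values of $r$ on it. Adjacent edges form angles at least $c$, and disjoint edges $e,e'$ are at distance at least $c\max\{r_e,r_{e'}\}$. These properties survive if every vertex $x$ is moved by a small fixed multiple of $r(x)$.

Consider the edges that meet $N_3$, and let their endpoints move independently and uniformly. By \eqref{goodscale}, a given edge $e$ meets $O$ with probability at most $C\kappa$. Fix the difference of its endpoints and apply the coarea formula to the component of $g$ normal to $e$. By \eqref{lengtharea} and \eqref{goodscale}, the mean value of $\hs(g^{-1}(e\setminus O))$ is at most $C\lambda r_e$. If $\kappa$ is small, Chebyshev's inequality and Lemma \ref{selection} allow us to place the vertices so that all these edges satisfy
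\begin{equation}\label{shortedges}
\hs(g^{-1}(e))\le C\lambda r_e .
\end{equation}

\step{3}{drawing the mesh on a lattice}
We use two more constants $\epsilon\ll c_1\ll1$. They depend only on the shape of the cells and on the constant in Lemma \ref{truncation}, and $\kappa$ is taken small with respect to $c_1$. Let $\theta_e$ be the power of $2$ that lies in $]\epsilon r_e/(2\Lambda),\epsilon r_e/\Lambda]$. For a vertex $x$, let $\hat x$ be a node closest to $g^{-1}(x)$ in the coarsest of the lattices of step $\theta_e$, $e\ni x$.

Given an edge $e=[x,x']$, sample the arc $g^{-1}(e)$ at intervals of length $\theta_e$. Move the samples to nearest nodes of the lattice of step $\theta_e$, and the endpoints to $\hat x$ and $\hat x'$. Join consecutive nodes by shortest lattice paths, and erase loops in chronological order. We get a simple path $P_e$ of length at most $C\lambda r_e$. Since $g$ is locally $C\Lambda$-Lipschitz, $g(P_e)$ follows $e$ monotonically, up to an error $C\epsilon r_e$.

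Two such paths can meet only if the edges share a vertex $x$, and only in initial parts that $g$ maps into $B(x,C\epsilon r(x))$. Split each $P_e$ at a node whose image is within $C\epsilon r_e$ of the midpoint of $e$. At each vertex, replace the union of the three half paths by a minimal connected subgraph that contains their three outer ends. This subgraph is a tripod, and $g$ maps its center into $B(x,C\epsilon r(x))$. In this way the graph formed by the cells that meet $N_2$ is embedded in the plane. Each edge $e$ becomes a path $\hat e$ of length at most $C\lambda r_e$. It lies in a lattice of step comparable to $\theta_e$, and coincides with $P_e$ away from its ends.

We now make every path long. Let $D_e$ be the disc of radius $c_1r_e$ centered at the midpoint of $e$. The discs $3D_e$ are disjoint, and each is far from the other edges. By \eqref{lengtharea} and \eqref{goodscale}, $|g^{-1}(D_e)|\ge cjr_e^2$. So the sides of the closed squares of step $\theta_e$ that meet $g^{-1}(D_e)$ form a connected graph with at least
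$$
cjr_e^2/\theta_e^2\ge c\lambda r_e/\theta_e
$$
nodes. This graph meets $\hat e$.

Start with a subpath of $\hat e$ that contains all these intersections and is mapped by $g$ into $2D_e$. Attach new nodes of the graph one at a time, until the resulting tree has at least $c\lambda r_e/\theta_e$ nodes. The boundary of the $\ell^\infty$ neighborhood of radius $\theta_e/4$ of this tree is a Jordan curve in the lattice of step $\theta_e/4$. Its length is $2\theta_e$ times the number of nodes, and it meets $\hat e$ at exactly two points. Replace the part of $\hat e$ between these points by the longer arc of the curve. The graph is still embedded, and now
\begin{equation}\label{longedges}
c\lambda r_e\le\hs(\hat e)\le C\lambda r_e,\qquad g(\hat e)\subseteq\{\dist(\cdot,e)<3c_1r_e\}.
\end{equation}

\step{4}{filling the cells}
Let $Q$ be a cell that meets $N_2$, and let $r_Q:=\diam Q$. The paths $g(\hat e)$, $e\subseteq\partial Q$, form a Jordan curve. By \eqref{longedges} it is homotopic to $\partial Q$ within the $Cc_1r_Q$-neighborhood of $\partial Q$. It is therefore positively oriented, and its interior $Q^*$ agrees with $Q$ outside that neighborhood.

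If $e$ is not a side of $Q$, then $g(\hat e)$ can touch $\partial Q^*$ only at its ends. Near the midpoint of $e$ it passes through points outside $Q^*$. Hence it does not enter $Q^*$. The sets $Q^*$ are thus faces of the embedded graph. They are distinct, because each contains the central part of its own cell and of no other.

It follows that the sets $\hat Q:=g^{-1}(Q^*)$ are disjoint Jordan domains that do not meet the paths $\hat e$. The boundary of $\hat Q$ has length comparable to $\lambda r_Q$ and lies in a lattice of step comparable to $r_Q/\Lambda$. Moreover, by \eqref{goodscale},
\begin{equation}\label{anchor}
|\{x\in Q:u(x)\in\hat Q\}|\ge c|Q|,\qquad\diam\hat Q\le C\lambda r_Q .
\end{equation}
On a subset of $\hat Q$ of positive area $g$ coincides with $u^{-1}$, so $g$ preserves orientation in $\hat Q$.

Let $w_h$ map each edge $e$ onto $\hat e$ with constant speed. By \eqref{longedges} all these speeds are comparable to $\lambda$. After the natural rescalings, $w_h|_{\partial Q}$ therefore differs from the boundary values in Lemma \ref{filling} by an orientation preserving $C$-bi-Lipschitz map of the circle, which we extend radially. Lemma \ref{filling} then extends $w_h$ to a bi-Lipschitz map of $Q$ onto the closure of $\hat Q$, with
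\begin{equation}\label{bounds}
|\nabla w_h|\le C\lambda,\qquad\det\nabla w_h\ge c\lambda/\Lambda=cj .
\end{equation}
Together these maps form an embedding of $N_2$.

\step{5}{the limit $h\to0$}
By \eqref{bounds} the gradient of $w_h^{-1}$ is at most $C\Lambda$. Hence
$$
|w_h(x)-w_h(x')|\ge c\Lambda^{-1}\min\{|x-x'|,1/m\}\qquad\text{for }x,x'\in N_1 .
$$
Keeping $m$ fixed, we find a subsequence that converges uniformly on $N_1$ to a bi-Lipschitz map $w$. By the weak continuity of the Jacobian, $w$ satisfies \eqref{bounds}. So $W_0(\nabla w)\le Cm$.

Let $x\in N_1\setminus\Sigma$ be a point of approximate continuity of $u$. A cell containing $x$ has diameter at most $h$, and \eqref{anchor} shows that $w_h(x)\to u(x)$. Therefore $w=u$ and $\nabla w=\nabla u$ a.e. in $N_1\setminus\Sigma$. Since $|\Sigma|\le C\sigma/m$, we obtain (a) for large $m$. Also (b) follows from \eqref{anchor}, because $r\le2/m$ and $\lambda/m\to0$.

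For (c), let $\eta':=\min\{\eta,\dist(X',\partial X)\}$. Suppose that $x\in N_1$ and that $u=\id$ in $B(x,3\eta)\subseteq U$. No hole meets $B(x,\eta')$, and $f=\id$ in this disc. For $m$ large, independently of $x$, the set $A$ misses $B(x,\eta'/2)$. Then $\omega$ and $\nu$ vanish on $B(x,\eta'/2)$, so $x\notin\Sigma$ once $3/m<\eta'/2$. Hence $w=\id$ near the points described in (c).

\step{6}{smoothing}
Choose compact polygonal sets $P_0\subset\subset P\subset\subset N_1$ as follows: $K\setminus J$ lies in the interior of $P$, the points described in (c) lie in the interior of $P_0$, and $w=\id$ on $P_0$. Apply the first part of Theorem \ref{dp} in $N_1\setminus P_0$, and then the second part in the interior of $P\setminus P_0$. The bi-Lipschitz constants stay bounded along each approximation, so the convergence holds for $\dd$. We may thus assume that $w$ is affine on a finite triangulation of $P$.

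Add to $J$ tiny discs around the vertices of this triangulation, and mollify $w$ with a radial kernel. Near an edge with normal $n$ the result has the form $x\mapsto y_0+\xi x+\chi(x\cdot n)b$, where $0\le\chi'\le1$ and both $\xi$ and $\xi+b\otimes n$ have positive determinant. Such a map is a diffeomorphism, with bounds independent of the radius of the kernel. The mollifications are therefore injective on discs of a fixed radius near $K\setminus J$, and they converge to $w$ uniformly and for $\dd$. For a small radius they are embeddings of a neighborhood of $K\setminus J$ and satisfy (a), (b) and (c).
\end{proof}

\section{The finite element space and the transfer of jump}\label{fem}

We use the adaptive triangulations of Negri \cite{N}, as in \cite{GP2}. Let $\rb_\eps$ be a triangulation of $\Om$ whose triangles have diameter at most $C\eps$ and contain a disc of radius $c\eps$. We assume that, up to finitely many points, $\partial_D\Om$ is a union of edges of $\rb_\eps$.

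Given $a\in\,]0,\frac12[$, choose on each edge $[x,x']$ of $\rb_\eps$ one point $\tau x+(1-\tau)x'$ with $a\le\tau\le1-a$. These \emph{adaptive vertices} split each triangle into four. The result is called an \emph{adaptive triangulation}. A computation on a reference triangle shows that its edges $e$ and its triangles $T'$ satisfy
\begin{equation}\label{shape}
\hs(e)\ge ca\eps,\qquad(\diam T')^2\le C|T'|/a .
\end{equation}
In particular, affine interpolation of a fixed smooth map produces an error $O(\eps/a)$ in the gradient.

A \emph{finite element function} is a function that is affine on each triangle of some adaptive triangulation; no continuity is required. Let $\as_{\eps,a}$ be the set of finite element functions that belong to $\as$. Thus each triangle is mapped into $\overline{\Om^*}$ with positive orientation, and the images have disjoint interiors.

From now on we fix sequences such that
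\begin{equation}\label{coupling}
a_n\to0,\qquad\eps_n/a_n^3\to0,
\end{equation}
and we write $\as_n:=\as_{\eps_n,a_n}$.

\begin{proposition}\label{transfer}
Let $\Gamma_n$ be cracks of bounded length. For $k$ in a countable set, let $z_n^k$ be scalar finite element functions with parameters $\eps_n,a_n$ such that
$$
|z_n^k|\le1,\qquad\|\nabla z_n^k\|_p\le1,\qquad S(z_n^k)\tsub\Gamma_n,\qquad z_n^k\to z^k\ \text{ in }L^1(\Om).
$$
Put $\Gamma:=\bigcup_kS(z^k)$. Then for every $v\in\as$ there are $v_n\in\as_n$ such that
$$
\dd_\Om(v_n,v)\to0,\qquad\limsup_n\hs(S(v_n)\setminus\Gamma_n)\le\hs(S(v)\setminus\Gamma).
$$
\end{proposition}

\begin{proof}
By a diagonal argument, it is enough to obtain both conclusions up to an arbitrarily small error. We choose first $\eta$, then $\rho$, and finally let $n\to\infty$. The constants $C$ do not depend on these three parameters.

\step{1}{making room}
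Fix $y_0\in\Om^*$ and let $G_r:=\{|v-y_0|<r\}$. By the coarea formula and \eqref{algebra}, as $r\to0$,
$$
\int_r^{2r}\hs(\Om'\cap\partial^*G_\varrho\setminus S(v))\,d\varrho\le\int_{G_{2r}}|\nabla v|\,dx\le Cr\Big(\int_{G_{2r}}W_0(\nabla v)\,dx\Big)^{1/2}=o(r).
$$
For a suitable $\varrho\in[r,2r]$, replace $v$ by $(v+y_0)/2$ on $G_\varrho$. The new map belongs to $\as$, is close to $v$ for $\dd_\Om$, and has little additional jump. So we may assume that $v$ takes no values in a disc $4B^*\subset\subset\Om^*$.

\step{2}{the main arcs}
At $\hs$-a.e. point of $\Gamma$, some $z^k$ has different traces on the two sides. By rectifiability and inner regularity, there are finitely many disjoint compact arcs $\gamma_i$, and Borel sets $\gamma_i'\subseteq\gamma_i\cap S(v)$, such that
$$
\hs\Big(S(v)\setminus\bigcup_i\gamma_i\Big)\le\eta,\qquad\sum_i\eta_i\le\eta,\qquad\text{where }\eta_i:=\hs(\gamma_i\setminus\gamma_i').
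$$
We can also require the following. In suitable orthonormal coordinates, $\gamma_i$ is the graph of a $C^1$ function of slope less than $1$ over an interval $I_i$. Either $\gamma_i\subseteq\Om$, or $\gamma_i$ is a horizontal segment of $\partial_D\Om$ that contains no vertex of $\Om$ or $\Om^*$ and has $\Om$ above it. Each arc is of one of two types:
\begin{itemize}
\item[-] \emph{new}: $\gamma_i'\cap\Gamma=\emptyset$;
\item[-] \emph{old}: for some $z=\pm z^k$ and some constants $\alpha<\alpha'$, the lower and upper traces satisfy $z^-<\alpha<\alpha'<z^+$ on $\gamma_i'$. In particular $\alpha>0$ if $\gamma_i\subseteq\partial_D\Om$.
\end{itemize}

We add to this family finitely many disjoint closed segments of $\partial_N\Om$ that contain no vertex, with coordinates chosen as above. We call them \emph{free} arcs. We choose them so that a disc set $J_0$ of size at most $\eta$ contains the rest of $\overline{\partial_N\Om}$, the endpoints of all the arcs, and the vertices of $\Om$ and $\Om^*$.

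\step{3}{a smooth embedding}
Since $\Om^*$ is Lipschitz, there is a field $\zeta\in C_c^\infty(B_0;\R^2)$ with the following property. For small $\rho$, the diffeomorphism $\Theta:=\id+\rho\zeta$ maps $U_0:=\{x\in B_0:\dist(x,\R^2\setminus\Om^*)<3\rho\}$ outside $\overline{\Om^*}$. Let $M:=1+\|\zeta\|_\infty$, and put
$$
v_\rho:=\Theta^{-1}\circ v\circ\Theta\qquad\text{on }U:=\Theta^{-1}\Big(\Om'\setminus\bigcup_i\gamma_i\Big).
$$
Then $v_\rho\in\ds(U)$, its jump set in $U$ has length at most $2\eta$, and $\dd_{U\cap\Om}(v_\rho,v)\to0$ as $\rho\to0$. The map $v_\rho$ omits $3B^*$. It is the identity on $U_0$, and a.e. other point is mapped into $\Om^*\setminus U_0$.

Let $K\subseteq U$ be the compact set of points $x\in\Omb$ such that
$$
\dist(x,\partial\Om^*)\le2\rho\qquad\text{or}\qquad\dist\Big(x,\bigcup_i\gamma_i\cup(\Om^*\setminus\Om)\Big)\ge2M\rho .
$$
Apply Theorem \ref{embedding} to $v_\rho$ and $K$, with a tolerance less than $\min\{\eta,\rho/10\}$. We obtain a disc set $J_1$ of size at most $C\eta$ and a smooth embedding $w$ near $K\setminus J_1$, with $\dd_{K\setminus J_1}(w,v_\rho)\le C\eta$. By parts (b) and (c) of that theorem:
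\begin{itemize}
\item[-] $w$ omits $2B^*$ on $K\setminus J_1$;
\item[-] $w=\id$ near the points of $K\setminus J_1$ within distance $2\rho$ of $\partial\Om^*$;
\item[-] all other points of $K\setminus J_1$ are mapped into $\Om^*$, at distance at least $\rho$ from $\partial\Om^*$.
\end{itemize}

\step{4}{stretching the lips}
Let $h_i(x):=x_2-\tilde\gamma_i(x_1)$, where $\tilde\gamma_i$ is smooth and $\rho^2$-close in $C^1$ to the function whose graph is $\gamma_i$. For arcs on $\partial\Om$ no smoothing is needed. Put
$$
R_i:=\{x\in\Omb:x_1\in I_i,\ |h_i|\le100M\rho\},\qquad R_i^\pm:=R_i\cap\{\pm h_i\ge-2\rho\}.
$$
For small $\rho$ the strips $R_i$ are disjoint and their short sides lie in $J_0$. Let $\chi$ be smooth, equal to $10M$ on $]-\infty,3]$ and to $0$ on $[50M,\infty[$, with $-1/2\le\chi'\le0$. Define
$$
\Psi_i^\pm(x):=x\pm\rho\,\chi(\pm h_i(x)/\rho)\,e_2\qquad\text{on }R_i^\pm .
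$$
There are two exceptions: $\Psi_i^-:=\id$ for arcs on $\partial_D\Om$, and $R_i^-$ is discarded for free arcs. Together with the identity outside the strips, these maps are the branches of a multivalued map $\Psi$. Each branch is smooth and $C$-bi-Lipschitz, and the two branches on a strip have disjoint images in that strip. For $x\in\Omb\setminus J_0$, all the values of $\Psi$ lie in $K$.

Let $J$ be a disc set, made of discs with disjoint closures, that contains $J_0$ and all the points having a value of $\Psi$ in $J_1$. Its size can be taken at most $C\eta$. Indeed, a disc of radius less than $\rho$ meets at most one strip, while for larger discs we use $|\Psi-\id|\le10M\rho$.

Let $\mathcal S$ be the compact space obtained from $\Omb\setminus J$ by replacing each strip with the disjoint union of its sheets $R_i^\pm$. The map $G:=w\circ\Psi$ is continuous and injective on $\mathcal S$. Near each point it is the restriction of a smooth orientation preserving diffeomorphism.

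\step{5}{choosing the discrete crack}
We set aside the triangles of $\rb_{\eps_n}$ that meet $\overline J$. In each strip we choose the adaptive vertices, and we give each remaining adaptive triangle contained in $R_i$ a label $\pm$, in such a way that it lies in $R_i^\pm$. The choices in different strips do not interfere for large $n$. Elsewhere we use midpoints. An edge is \emph{cut} if it separates different labels, or if it lies on $\partial_D\Om$ and belongs to a triangle labelled $+$.

For free arcs, and for new arcs on $\partial_D\Om$, all labels are $+$.

For a new arc in $\Om$, take a level curve of the interpolant of $h_i$ on $\rb_{\eps_n}$, at a level that tends to $0$ and is not attained at a node. Its length tends to that of the graph of $\tilde\gamma_i$, and it crosses $O(1/\eps_n)$ edges. On each of these edges take the allowed adaptive vertex nearest to the crossing. These vertices determine a curve of adaptive edges, whose length exceeds that of the level curve by at most $O(a_n)$. Label the triangles according to the side on which they lie.

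Altogether, for small $\rho$ and large $n$, the cut edges of the new arcs have length at most $\hs(S(v)\setminus\Gamma)+2\eta$.

For an old arc, let $z_n:=\pm z_n^k$ and use the triangulation of $z_n$. Write $[\,\cdot\,]$ for the projection of $\R$ onto $[0,1]$, and set
$$
b_n:=\Big[\Big[\frac{z_n-\alpha}{\alpha'-\alpha}\Big]+\frac{h_i}{\rho}\Big].
$$
Then $b_n=1$ where $h_i\ge\rho$, and $b_n=0$ where $h_i\le-\rho$. Moreover $|\nabla b_n|\le|\nabla z_n|/(\alpha'-\alpha)+2\rho^{-1}1_{F_n}$, where
$$
F_n:=R_i\cap\big(\{0<h_i<\rho,\ z_n<\alpha'\}\cup\{-\rho<h_i<0,\ z_n>\alpha\}\big).
$$
Since $z_n\to z$ in $L^1$, the definition of traces gives
\begin{equation}\label{traces}
\limsup_{\rho\to0}\limsup_n|F_n|/\rho\le2\eta_i .
\end{equation}

Given $\ell\in\,]0,1[$, label $+$ the triangles at whose barycenter $b_n>\ell$, and label the others $-$. Let $L_n(\ell)$ be the length of the cut edges outside $S(z_n)$. The function $b_n$ is continuous across such an edge, and it vanishes on the edge if this lies on $\partial_D\Om$. So $b_n$ takes the value $\ell$ on an adjacent triangle, and
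$$
\int_0^1L_n(\ell)\,d\ell\le3\sum_{T'}\diam T'\,\osc_{T'}b_n .
$$
The sum runs over the labelled triangles that meet $\{|h_i|\le\rho\}$. We split it in two.

By \eqref{shape}, at most $C/(a_n\eps_n)$ triangles of $\rb_{\eps_n}$ contain a jump of $z_n$ in their interior. Their union $F_n'$ has area at most $C\eps_n/a_n$. Again by \eqref{shape}, their contribution is at most
$$
\frac{C}{a_n}\int_{F_n'}\Big(\frac{|\nabla z_n|}{\alpha'-\alpha}+\frac1\rho\Big)dx=O\big(a_n^{-1}(\eps_n/a_n)^{1/2}\big),
$$
which tends to zero by \eqref{coupling}.

On any other triangle $T\in\rb_{\eps_n}$, Morrey's inequality gives $\eps_n\osc_Tb_n\le C|T|^{1-1/p}\|\nabla b_n\|_{L^p(T)}$. By H\"older's inequality, these triangles contribute at most
$$
C\big(\rho\,\hs(\gamma_i)\big)^{1-1/p}\Big(\frac1{\alpha'-\alpha}+\frac{|F_n|^{1/p}}{\rho}\Big).
$$
We choose $\ell$ so that $L_n(\ell)$ does not exceed its mean, use \eqref{traces}, and sum over $i$ by H\"older's inequality. For small $\rho$ and large $n$, the cut edges of the old arcs then have length at most $C\eta^{1/p}$ outside $\Gamma_n$.

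\step{6}{the discrete deformation}
On each triangle that was not set aside, let $v_n$ be the affine interpolant of $G$, taken on the sheet indicated by the label if there is one. On the triangles that meet a given disc of $J$, let $v_n$ be a single translation. If $\eta$ is small, these translations can be chosen so that their images are disjoint and lie in $B^*$.

We check that $v_n\in\as_n$ for large $n$. The interpolation errors of $G$ and $\nabla G$ tend to zero uniformly, because $\eps_n/a_n\to0$. So $\det\nabla v_n>0$. By Step 3, $v_n$ takes values in $\overline{\Om^*}$, and the interpolated part omits $B^*$.

It remains to prove that the interpolated part is injective. Let $x,x'$ be close to each other in $\mathcal S$. Interpolate the corresponding local diffeomorphism on all nearby triangles, and join $x$ to $x'$ in $\Omb$ by a path of length at most $C|x-x'|$. We see that the interpolation errors at $x$ and $x'$ differ by $o(1)|x-x'|$, while $|G(x)-G(x')|$ is at least a fixed multiple of $|x-x'|$. For pairs that are not close in $\mathcal S$, the distance $|G(x)-G(x')|$ is bounded below by compactness. In both cases the interpolated values differ.

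Since $w=\id$ near $\partial_D\Om\setminus J_1$, the set $S(v_n)$ is contained in the union of the cut edges and the boundary of the region set aside. The latter has length at most $C\eta$ for large $n$. Thus
$$
\limsup_n\hs(S(v_n)\setminus\Gamma_n)\le\hs(S(v)\setminus\Gamma)+C\eta^{1/p}.
$$

Finally we estimate $\dd_\Om(v_n,v)$. The region set aside has area at most $C\eta^2$, and there $\nabla v_n$ is the identity matrix. On the remaining part of the strips, the branches of $\Psi$ are $C$-bi-Lipschitz, so in the limit the integral of $W_0(\nabla v_n)$ is at most
$$
C\sum_i\int_{R_i\cap K\setminus J_1}W_0(\nabla w)\,dx\le C\eta+C\sum_i\int_{R_i\cap U}W_0(\nabla v_\rho)\,dx .
$$
The last term tends to zero with $\rho$. On the rest of $\Om$, $v_n$ and $\nabla v_n$ converge uniformly to $w$ and $\nabla w$. Hence $\limsup_n\dd_\Om(v_n,v)$ is as small as we wish when $\eta$, and then $\rho$, are small.
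\end{proof}

Taking $\Gamma_n=\emptyset$ and using Theorem \ref{compact}, we obtain the density theorem.

\begin{theorem}\label{density}
Assume \eqref{exponents} and \eqref{coupling}. For every $v\in\as$ there are $v_n\in\as_{\eps_n,a_n}$ such that $v_n\to v$ in $L^1$, $\nabla v_n\to\nabla v$ strongly in $L^p$, and
$$
W_0(\nabla v_n)\to W_0(\nabla v)\ \text{ in }L^1(\Om),\qquad\hs(S(v_n))\to\hs(S(v)).
$$
\end{theorem}

\section{The discrete evolution}\label{discrete}

Fix $\delta>0$, and let $t_i:=i\delta$ for $0\le i\le1/\delta$. Starting from $\Gamma^{-1}:=\emptyset$, we choose $u^i$ and $\Gamma^i$ recursively:
\begin{equation}\label{scheme}
u^i\in\mathop{\rm argmin}_{v\in\as_{\eps,a}}\big\{\Eb(t_i)(v)+\hs(S(v)\setminus\Gamma^{i-1})\big\},\qquad\Gamma^i:=\Gamma^{i-1}\cup\overline{S(u^i)} .
\end{equation}
Taking the closure adds only finitely many points. For $t_i\le t<t_{i+1}$ we set $u^\delta_{\eps,a}(t):=u^i$ and $\Gamma^\delta_{\eps,a}(t):=\Gamma^i$.

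\begin{proposition}\label{estimates}
The minimum in \eqref{scheme} is attained. Write $u=u^\delta_{\eps,a}$, $\Gamma=\Gamma^\delta_{\eps,a}$ and $E^\delta_{\eps,a}(t):=\Eb(t)(u(t))+\hs(\Gamma(t))$. For $t\in[t_i,t_{i+1}[$ and $v\in\as_{\eps,a}$,
\begin{gather}
\Eb(t_i)(u(t))\le\Eb(t_i)(v)+\hs(S(v)\setminus\Gamma(t)),\label{dmin}\\
E^\delta_{\eps,a}(t)\le E^\delta_{\eps,a}(0)+\int_0^t\Pw(\tau)(u(\tau))\,d\tau,\label{denergy}\\
\int_\Om W_0(\nabla u(t))\,dx+\hs(\Gamma(t))\le C,\label{dbound}
\end{gather}
with $C$ independent of $\delta$, $\eps$, $a$ and $t$.
\end{proposition}

\begin{proof}
The identity belongs to $\as_{\eps,a}$. Along a minimizing sequence, we may assume that the adaptive vertices converge, and so do the affine maps on the triangles. By (W2) their determinants stay away from zero. Hence the limit belongs to $\as_{\eps,a}$ and the elastic energy converges. The surface term is lower semicontinuous by Theorem \ref{compact}, applied in the open set $\Om'\setminus\Gamma^{i-1}$.

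Minimality implies \eqref{dmin}. Comparing $u^i$ with $u^{i-1}$ gives
$$
E^\delta_{\eps,a}(t_i)\le E^\delta_{\eps,a}(t_{i-1})+\int_{t_{i-1}}^{t_i}\Pw(\tau)(u^{i-1})\,d\tau,
$$
and summing we obtain \eqref{denergy}. Comparing with the identity bounds $E^\delta_{\eps,a}(0)$ and all the elastic energies. Then \eqref{dbound} follows from (W2), (W3) and \eqref{denergy}.
\end{proof}

\section{The approximation result}\label{approx}

We can now state the main theorem. Accumulation points are meant in $L^1(\Om;\R^2)$. By \eqref{dbound} they exist, and the gradients converge weakly in $L^p$ along the corresponding subsequences.

\begin{theorem}\label{mainthm}
Assume \eqref{exponents} and {\rm(W1)--(W3)}. Let $\delta_n\to0$, $a_n\to0$ and $\eps_n/a_n^3\to0$. Let $u_n(t):=u^{\delta_n}_{\eps_n,a_n}(t)$ and $\Gamma_n(t):=\Gamma^{\delta_n}_{\eps_n,a_n}(t)$ be any discrete evolutions given by \eqref{scheme}. Then there are a subsequence, not relabelled, and a quasistatic evolution $t\to(u(t),\Gamma(t))$ such that for every $t\in[0,1]$:
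\begin{itemize}
\item[(a)] $u(t)$ is an accumulation point of $u_n(t)$, and every accumulation point $\tilde u$ belongs to $\as$, satisfies $S(\tilde u)\tsub\Gamma(t)$, and satisfies \eqref{equilibrium} in place of $u(t)$;
\item[(b)] $\Eb(t)(u_n(t))\to\Eb(t)(u(t))$ and $\hs(\Gamma_n(t))\to\hs(\Gamma(t))$.
\end{itemize}
\end{theorem}

We first identify the limit crack, by a variant of the $\sigma^p$-convergence of \cite{DMFT,GP2}.

\begin{lemma}\label{limitcrack}
There are a subsequence and a family of cracks $\Gamma(t)$, increasing with respect to $\tsub$, such that for every $t$:
\begin{itemize}
\item[(a)] $\hs(\Gamma(t))\le\liminf_n\hs(\Gamma_n(t))$;
\item[(b)] every accumulation point $\tilde u$ of $u_n(t)$ satisfies $S(\tilde u)\tsub\Gamma(t)$ and \eqref{equilibrium};
\item[(c)] $\Eb(t)(u_n(t))\to\Eb(t)(\tilde u)$ for every such $\tilde u$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zs_n(t)$ be the set of scalar finite element functions $z$ with $|z|\le1$, $\|\nabla z\|_p\le1$ and $S(z)\tsub\Gamma_n(t)$. These sets contain $0$ and increase with $t$. Apply Helly's theorem to the functions $t\to\dist_{L^1}(z,\zs_n(t))$, for $z$ in a countable dense subset of $L^1(\Om)$. Along a subsequence they converge for every $t$, and hence for every $z\in L^1(\Om)$.

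Let $\zs(t)$ be the set of those $z$ for which the limit is zero. It increases with $t$. Each of its elements is the limit of a sequence $z_n\in\zs_n(t)$, and it contains all the accumulation points of such sequences.

For $z^1,\dots,z^k\in\zs(t)$, Theorem \ref{compact} applied to the vector $(z^1,\dots,z^k)$ gives
$$
\hs\big(S(z^1)\cup\dots\cup S(z^k)\big)\le\liminf_n\hs(\Gamma_n(t)).
$$
Let $\Gamma(t)$ be a countable union of jump sets of elements of $\zs(t)$ with maximal length. Then (a) holds, and $S(z)\tsub\Gamma(t)$ for every $z\in\zs(t)$. In particular the family $\Gamma(t)$ is increasing. By \eqref{dbound}, a fixed small multiple of each component of $u_n(t)-\id$ belongs to $\zs_n(t)$. So $S(\tilde u)\tsub\Gamma(t)$ for every accumulation point $\tilde u$.

Given $v\in\as$, insert in \eqref{dmin} the sequence provided by Proposition \ref{transfer}. By (W3) and \eqref{dbound}, replacing $t_i$ by $t$ causes an error $O(\delta_n)$. Therefore
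$$
\limsup_n\Eb(t)(u_n(t))\le\Eb(t)(v)+\hs(S(v)\setminus\Gamma(t)).
$$
By lower semicontinuity, (b) follows. Now take for $v$ an accumulation point of a subsequence that realizes $\liminf_n\Eb(t)(u_n(t))$. We see that the energies converge. Taking $v=\tilde u$ identifies the limit, and (c) is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take the subsequence and the cracks of Lemma \ref{limitcrack}. The function $\vartheta(t):=\limsup_n\Pw(t)(u_n(t))$ is bounded and measurable. For each $t$, choose a subsequence along which this upper limit is a limit and $u_n(t)$ converges. Call its limit $u(t)$. Irreversibility, static equilibrium, statement (a) and the convergence of the elastic energy follow from Lemma \ref{limitcrack}.

We claim that $\vartheta(t)=\Pw(t)(u(t))$ for $0<t<1$. By (W3), uniformly on sets of bounded energy,
\begin{equation}\label{taylor}
\Eb(t+\tau)(v)=\Eb(t)(v)+\tau\Pw(t)(v)+o(\tau).
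\end{equation}
Along the chosen subsequence $\Eb(t)$ converges and $\Eb(t+\tau)$ is lower semicontinuous. Hence $\tau\Pw(t)(u(t))\le\tau\vartheta(t)+o(\tau)$. As $\tau$ can have either sign, the claim follows.

Write $E_n:=E^{\delta_n}_{\eps_n,a_n}$. By Lemma \ref{limitcrack}, $E(t)\le\liminf_nE_n(t)$ for every $t$. By \eqref{scheme} and Theorem \ref{density},
$$
\limsup_nE_n(0)\le\Eb(0)(v)+\hs(S(v))\qquad\text{for all }v\in\as .
$$
This proves initial minimality. With $v=u(0)$ it also gives $E_n(0)\to E(0)$. Then \eqref{denergy} and Fatou's lemma yield
\begin{equation}\label{upper}
E(t)\le\liminf_nE_n(t)\le\limsup_nE_n(t)\le E(0)+\int_0^t\vartheta(\tau)\,d\tau .
\end{equation}

For $t'<t$, test \eqref{equilibrium} at time $t'$ with $u(t)$. Since $S(u(t))\cup\Gamma(t')\tsub\Gamma(t)$, we get
$$
E(t)-E(t')\ge\Eb(t)(u(t))-\Eb(t')(u(t)).
$$
By (W3), the function $E(t)+Ct$ is therefore nondecreasing. By \eqref{taylor}, $\dot E(t)\ge\vartheta(t)$ for a.e. $t$. Consequently $E(t)\ge E(0)+\int_0^t\vartheta\,d\tau$, and equality holds throughout \eqref{upper}.

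This proves the energy balance and the convergence of the total energy. Since the elastic energy converges, so does the surface energy.
\end{proof}

\section{The weakly coercive case}\label{weak}

When the inequality in \eqref{exponents} is reversed, a segment can be collapsed to a point with finite energy. As observed in \cite{AKM} for bodies without cracks, two parts of the body can then cross while remaining injective almost everywhere. We show that the possibility of breaking does not remove the resulting gap.

\begin{theorem}\label{gap}
Let $p>2$ and $2/p+1/s>1$. There exist $\Om$, $\Om^*$, and a time independent density $W$ satisfying {\rm(W1)--(W3)}, such that for all $\eps$ and $a$
$$
\inf_{v\in\as}\big\{\Eb(0)(v)+\hs(S(v))\big\}\le\frac14<\frac12\le\inf_{v\in\as_{\eps,a}}\big\{\Eb(0)(v)+\hs(S(v))\big\}.
$$
In particular, the conclusions of Theorems \ref{density} and \ref{mainthm} fail.
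\end{theorem}

\begin{proof}
By assumption there is $\alpha\in\,]1-1/p,1[$ with $s(2\alpha-1)<1$. On $Q:=\,]-1,1[^2$ put
$$
u_0(x):=\big({\rm sgn}(x_1)|x_1|^\alpha,\ \tfrac12|x_1|^\alpha x_2\big).
$$
Then $|\nabla u_0|\le C|x_1|^{\alpha-1}$ and $\det\nabla u_0=\frac\alpha2|x_1|^{2\alpha-1}$, so $W_0(\nabla u_0)\in L^1(Q)$. The map is injective for $x_1\ne0$, and its image lies in $\{|y_2|\le|y_1|/2\}$.

Let $\Om:=Q\cup(Q+3e_1)$ and $\Om^*:=\,]-5,5[^2$. On the second square, define $u_0$ as the translated map followed by a rotation through a right angle. Then $u_0\in\as$ and $S(u_0)=\emptyset$. Choose $\beta>0$ with $\beta\int_\Om W_0(\nabla u_0)\,dx\le1/4$, and let
$$
W(x,y,\xi):=\beta W_0(\xi)+k|y-u_0(x)|^2 .
$$
For every $k>0$ this density satisfies (W1)--(W3), and $u_0$ has energy at most $1/4$.

Suppose that the last inequality of the statement fails for every integer $k$. Then there are admissible finite element functions $v_k$ such that $v_k\to u_0$ in $L^2$, $\nabla v_k$ is bounded in $L^p$, and $\hs(S(v_k))<1/2$.

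By Fubini's theorem, in each of the two squares we can choose a horizontal segment that crosses the square, misses $\overline{S(v_k)}$ and the vertices of the mesh, and along which $v_k-u_0$ tends to zero in $L^2$ and is bounded in $W^{1,p}$. On these segments $v_k-u_0\to0$ uniformly.

The image of the first segment under $u_0$ joins $\{y_1=-1\}$ to $\{y_1=1\}$ within $\{|y_2|\le1/2\}$. The image of the second joins $\{y_2=-1\}$ to $\{y_2=1\}$ within $\{|y_1|\le1/2\}$. For large $k$ their images under $v_k$ therefore cross, at a point that comes from an interior point of each segment. Near each of these two points $v_k$ is a local homeomorphism. Hence an open set is covered twice, which contradicts $v_k\in\as$.
\end{proof}

\end{document}
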